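\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\B{{\mathbb B}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\PP{{\mathcal P}}
\def\id{{\mathbf 1}}
\def\p{\partial}

\begin{document}
\title{A short proof of fluctuation bounds\\
for internal diffusion limited aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Internal diffusion limited aggregation (internal DLA) grows a subset of
$\Z^d$ by repeatedly adding the site where a random walk from the origin
first leaves it. Asselah and Gaudilli\`ere proved in 2010 that, for
$d\ge3$, a cluster of radius $n$ deviates from a ball by at most
$n^{1/(d+1)}$, up to logarithmic factors. We give a short proof of their
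theorem, which in fact bounds the inner error by $O(\sqrt{\log n})$ and
the outer error by $\log^3 n$. The proof applies Markov's inequality to
one product martingale, with three explicit test functions. It needs no
flashing process, no tiling, no estimate on thin tentacles and no
iteration.
\end{abstract}

\section{Introduction}

Let $S_1,S_2,\dots$ be independent simple random walks on $\Z^d$, issued
from the origin. The internal DLA clusters are given by $A(0)=\emptyset$
and, for $k\ge1$,
\[
A(k)=A(k-1)\cup\{S_k(\tau_k)\},\quad\text{where}\quad
\tau_k=\inf\{t\ge0:\ S_k(t)\notin A(k-1)\}.
\]
Following \cite{AG0}, we refer to the $k$-th walk as an {\it explorer},
which {\it settles} at time $\tau_k$.

The model goes back to Meakin and Deutch \cite{MD} and to Diaconis and
Fulton \cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} showed that
its limit shape is a Euclidean ball. To measure the deviation from this
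shape, let $\B_r=\{x\in\Z^d:\|x\|<r\}$, and define the inner and outer
errors, for a positive integer $n$, by
\[
n-\delta_I(n)=\sup\{r:\ \B_r\subset A(|\B_n|)\},\qquad
n+\delta_O(n)=\inf\{r:\ A(|\B_n|)\subset\B_r\}.
\]
Lawler \cite{L95} bounded both errors by $n^{1/3}$ times a power of
$\log n$. Asselah and Gaudilli\`ere \cite{AG0} lowered the exponent.

\begin{theorem}[Asselah and Gaudilli\`ere]\label{theo-AG}
For each $d\ge3$ there is a finite constant $A_d$ such that, almost
surely,
\[
\limsup_{n\to\infty}\frac{\delta_I(n)}{n^{\frac1{d+1}}\log n}\le A_d
\quad\text{and}\quad
\lim_{n\to\infty}\frac{\delta_O(n)}{n^{\frac1{d+1}}\log^2 n}=0.
\]
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{theo-main}
For each $d\ge3$ there are constants $a$ and $C$ such that, for all large
$n$,
\[
P\big(\delta_I(n)>a\sqrt{\log n}\,\big)
+P\big(\delta_O(n)>\log^3n\big)\le \frac{C}{n^2}.
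\]
\end{theorem}

Theorem~\ref{theo-AG} follows by the Borel--Cantelli lemma, together with
the trivial bound $\delta_O(n)\ge-1$, which holds because
$|\B_{n-1}|<|\B_n|$.

The contribution of this note is the proof, since the bounds themselves
are known. The optimal order is $\sqrt{\log n}$ \cite{AG2,JLS2,AG3},
which we reach for the inner error and not for the outer one. The earlier
proofs follow two routes.
\begin{itemize}
\item Asselah and Gaudilli\`ere \cite{AG0,AG1} couple internal DLA with
an auxiliary model, the flashing process. They analyze the latter shell
by shell, using a tiling, a uniform hitting estimate, and an expansion of
the time spent in an annulus. Their sharp result \cite{AG2} also uses a
covering lemma and the thin tentacle lemma of \cite{JLS1} (see also
\cite{AG4}).
\item Jerison, Levine and Sheffield \cite{JLS1,JLS2} sum a harmonic
function over the cluster. The quadratic variation of this martingale
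depends on the shape of the cluster, and they improve the inner and outer
bounds alternately. Their argument needs the thin tentacle lemma, and
pointwise upper and lower bounds on hitting probabilities.
\end{itemize}

Our proof runs as follows. We stop the explorers when they leave a ball,
and take the {\it product} of a positive function $\phi$ over their final
positions. After a correction for each step made from a site where $\phi$
is not harmonic, this product has mean at most its initial value
(Lemma~\ref{lem-product}). Let $g$ be Green's function of the ball, with
pole at a site $z$. We make three choices of $\phi$.
\begin{itemize}
\item[(i)] With $\phi=1-\lambda g$, we find that a site at depth $\ell$
in $\B_n$ stays empty with probability at most $Ce^{-c\ell^2}$. This is
the inner bound.
\item[(ii)] With $\phi=1+g$, we deduce that the explorers make at most
$K=O(\log^{7/2}n)$ steps from any one site outside $\B_n$.
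\item[(iii)] With $\phi$ equal to $1$ plus an exponential of rate
$K^{-1/2}$, the factor of the explorer settled at such a site makes up
for all the steps made from that site. Hence no explorer goes much
further than $\sqrt K\log n$ beyond $\B_n$. This is the outer bound.
\end{itemize}

Several ingredients are borrowed. For a single walk, the martingale is
the classical Feynman--Kac one. Stopping the explorers on a sphere, and
comparing $g(0)$ with the average of $g$, come from \cite{LBG}. Steps (i)
and (ii) are close to the Laplace transform estimates of
\cite[Lemma~2.3]{AG1} and \cite[Section~2.3]{AG2}, where a sum of squared
hitting probabilities already plays the role of a variance. Those papers
apply the estimates to tiles, and to single sites within the covering
lemma. We apply them directly to sites near the boundary of the cluster.
Our mean value estimates use the comparison function that Levine and
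Peres \cite{LP} use for the divisible sandpile, a model which serves the
same purpose in \cite{JLS2}. Step (iii) replaces both the shell by shell
analysis and the thin tentacle lemma, and we have not seen it elsewhere.
The closest argument we know concerns centrally excited walks:
Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} also pass from local times
outside a ball to the outer radius, by means of the inward drift of their
walk.

Section~\ref{sec-notation} fixes notation and states the two textbook
estimates that we quote. Section~\ref{sec-stopped} defines the stopped
process and proves the product inequality. Section~\ref{sec-green}
estimates the sums of $g$ and of $g^2$. Section~\ref{sec-results} carries
out steps (i)--(iii).

\section{Notation and useful tools}\label{sec-notation}

\subsection{Notation}
Throughout, $d\ge3$, the integer $n$ is large, and $N=|\B_n|$. Constants,
including those implicit in the word ``large'', depend only on $d$, and
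$C$ may change from line to line. If $v_d$ is the volume of the unit ball
of $\R^d$, then placing a unit cube around each site shows that
\begin{equation}\label{volume}
v_d\big(n-\sqrt d/2\big)^d\le N\le v_d\big(n+\sqrt d/2\big)^d.
\end{equation}
The set $\p\B_R$ consists of the sites outside $\B_R$ with a neighbor in
$\B_R$. Their norms lie in $[R,R+1)$. For $f:\Z^d\to\R$, let $Qf(x)$ be
the average of $f$ over the $2d$ neighbors of $x$, and let
$\Delta f=Qf-f$.

Under $\P_z$, $S$ is a simple random walk started at $z$, and $H_R$ is
its exit time from $\B_R$. Green's functions are
\[
G(z,y)=\sum_{t\ge0}\P_z(S(t)=y),\qquad
G_R(z,y)=\sum_{t\ge0}\P_z(S(t)=y,\ H_R>t).
\]
Both are symmetric and bounded by $G_0:=G(0,0)$. We have
$\Delta G(0,\cdot)=-\id_{\{0\}}$ and $\Delta\|\cdot\|^2=1$. For
$z\in\B_R$, the function $G_R(z,\cdot)$ vanishes outside $\B_R$, and its
Laplacian on $\B_R$ is $-\id_{\{z\}}$.

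\subsection{Some useful tools}
We quote two estimates from \cite[Theorem~4.3.1 and
Proposition~2.4.4]{LL}. For $x\ne0$ and $t\ge1$,
\begin{equation}\label{green}
\Big|G(0,x)-\frac{2}{(d-2)v_d}\|x\|^{2-d}\Big|\le C\|x\|^{-d},
\end{equation}
\begin{equation}\label{heat}
\max_y\P_0(S(t)=y)\le Ct^{-d/2}.
\end{equation}
Optional stopping gives, for any $f:\Z^d\to\R$ and $z\in\B_R$,
\begin{equation}\label{dynkin}
\sum_yG_R(z,y)\Delta f(y)=\E_z[f(S(H_R))]-f(z).
\end{equation}
In particular $\E_0[H_R]\le(R+1)^2$. We shall also use
\begin{equation}\label{exp}
e^{s-s^2}\le1+s\le e^s\qquad\text{for }s\ge-1/2.
\end{equation}

\section{The stopped process}\label{sec-stopped}

\subsection{Construction of the process}
Fix $R>0$. With the same walks $S_1,\dots,S_N$, we discard each explorer
that leaves $\B_R$ before settling. That is, $A_R(0)=\emptyset$ and
\[
\sigma_k=\inf\{t\ge0:\ S_k(t)\notin A_R(k-1)\},\qquad X_k=S_k(\sigma_k),
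\]
\[
A_R(k)=\big(A_R(k-1)\cup\{X_k\}\big)\cap\B_R .
\]
The number of steps made from a site $x$ is
\[
U(x)=\sum_{k=1}^N\ \sum_{0\le t<\sigma_k}\id_{\{S_k(t)=x\}}.
\]
The dependence of $\sigma_k$, $X_k$ and $U$ on $R$ is left implicit. The
process has the following properties.
\begin{itemize}
\item[$\PP$a.] Each site of $A_R(N)$ equals $X_k$ for exactly one
$k\le N$, and the other $X_k$ lie on $\p\B_R$. Also, $U=0$ outside
$A_R(N)$.
\item[$\PP$b.] If $R\le R'$, then $A_R(N)\subset A_{R'}(N)\subset A(N)$.
If no $X_k$ lies on $\p\B_R$, then $A(N)=A_R(N)$.
\item[$\PP$c.] $E\big[\sum_xU(x)\big]\le N(R+1)^2$.
\end{itemize}
Property $\PP$a and the second part of $\PP$b are clear from the
definition. The inclusions follow by induction on $k$: if
$\Lambda\subset\Lambda'$, then the site where a path leaves $\Lambda$
either belongs to $\Lambda'$ or is the site where the path leaves
$\Lambda'$. Property $\PP$c holds because $\sigma_k$ is at most the exit
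time of $S_k$ from $\B_R$.

\subsection{A product inequality}
For $\phi:\Z^d\to(0,\infty)$, set
\[
Z(\phi)=\prod_{k=1}^N\phi(X_k)\
\prod_{x\in\B_R}\Big(\frac{\phi(x)}{Q\phi(x)}\Big)^{U(x)}.
\]

\begin{lemma}\label{lem-product}
We have $E[Z(\phi)]\le\phi(0)^N$. Hence, for a constant $m>0$, an event
on which $Z(\phi)\ge m$ has probability at most $\phi(0)^N/m$.
\end{lemma}

\begin{proof}
Condition on $S_1,\dots,S_{k-1}$. Then
\[
M_k(t)=\phi(S_k(t))\prod_{0\le s<t}\frac{\phi(S_k(s))}{Q\phi(S_k(s))}
\]
is a positive martingale started at $\phi(0)$, and $\sigma_k$ is an
almost surely finite stopping time. Thus
$E[M_k(\sigma_k)\,|\,S_1,\dots,S_{k-1}]\le\phi(0)$. Since
$Z(\phi)=\prod_kM_k(\sigma_k)$, successive conditioning gives the first
claim. The second is Markov's inequality.
\end{proof}

\section{Estimates on Green's function}\label{sec-green}

This section concerns a single random walk.

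\subsection{Two mean value inequalities}

\begin{proposition}\label{prop-mean}
For $z\in\B_n$,
\begin{equation}\label{mean-in}
NG_n(z,0)-\sum_{y\in\B_n}G_n(z,y)\ge\tfrac12(n-\|z\|)^2-C.
\end{equation}
For $n/2\le r\le n-1$ and $n\le\|z\|<R$,
\begin{equation}\label{mean-out}
NG_R(z,0)-\sum_{y\in\B_r}G_R(z,y)\le C(n-r)(R+1-n).
\end{equation}
\end{proposition}

Both come from the comparison function of \cite{LP}, whose properties we
check first.

\begin{lemma}\label{lem-gamma}
There is a constant $b\ge1$ such that, for every large real $\rho$, some
function $\gamma$ on $\Z^d$ satisfies
\begin{itemize}
\item[\rm(a)] $\Delta\gamma=1-v_d\rho^d\,\id_{\{0\}}$;
\item[\rm(b)] $\gamma(x)\le0$ when $\big|\|x\|-\rho\big|\le d$;
\item[\rm(c)] $\gamma(x)\ge(\|x\|-\rho)^2-b^2$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let
\[
\gamma_0(x)=\|x\|^2+v_d\rho^dG(0,x)-\frac{d\rho^2}{d-2},\qquad
f(s)=s^2+\frac{2\rho^ds^{2-d}-d\rho^2}{d-2}.
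\]
Then $\gamma_0$ satisfies (a). Also $f(\rho)=f'(\rho)=0$ and
$f''(s)=2+2(d-1)(\rho/s)^d$. For $\|x\|\ge\rho/3$, \eqref{green} gives
$|\gamma_0(x)-f(\|x\|)|\le C$, so that
$\gamma_0(x)\ge(\|x\|-\rho)^2-C$. For the same reason, $\gamma_0(x)$ is
at most a constant $C'$ when $|\|x\|-\rho|\le d$.

On $\p\B_{\rho/3}$, the superharmonic function $\gamma_0-\|\cdot\|^2$
equals
\[
\frac{2\cdot3^{d-2}-d}{d-2}\,\rho^2+O(\rho).
\]
The fraction is at least $3$, so this exceeds $\rho^2$. By the minimum
principle, $\gamma_0(x)\ge\rho^2\ge(\|x\|-\rho)^2$ on $\B_{\rho/3}$. We
take $\gamma=\gamma_0-C'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mean}]
First choose $\rho$ with $v_d\rho^d=N$, so that $|\rho-n|\le\sqrt d/2$.
By \eqref{dynkin} and (a), the left side of \eqref{mean-in} equals
$\gamma(z)-\E_z[\gamma(S(H_n))]$. By (b) and (c), this is at least
$(\|z\|-\rho)^2-b^2$, and \eqref{mean-in} follows.

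Now choose $\rho=r-b$. Set $\psi=\gamma$ on $\B_\rho$, and
$\psi=\min(\gamma,0)$ elsewhere. Then $\psi\le\gamma$ everywhere,
$\psi=\gamma$ on $\B_{\rho+1}$ by (b), and $\psi=0$ outside $\B_r$ by
(c). If $x\in\B_r$ and $\psi(x)=\gamma(x)$, then
$\Delta\psi(x)\le\Delta\gamma(x)$. At any other site, $\psi(x)=0$ and
$\|x\|\ge\rho+1$, so that $\psi\le0$ at the neighbors of $x$, and
$\Delta\psi(x)\le0$. Therefore
\[
\Delta\psi\le\id_{\B_r}-v_d\rho^d\,\id_{\{0\}}.
\]
As $\psi$ vanishes at $z$ and on $\p\B_R$, \eqref{dynkin} yields
$\sum_{y\in\B_r}G_R(z,y)\ge v_d\rho^dG_R(z,0)$. The left side of
\eqref{mean-out} is thus at most $(N-v_d\rho^d)G_R(z,0)$. The first
factor is at most $C(n-r)n^{d-1}$, by \eqref{volume}. For the second,
\eqref{dynkin} and \eqref{green} give
\[
G_R(z,0)=G(0,z)-\E_z[G(0,S(H_R))]\le C(R+1-n)\,n^{1-d}.\qedhere
\]
\end{proof}

\subsection{The sum of squares}

\begin{lemma}\label{lem-square}
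For $z\in\B_R$, we have $\sum_yG_R(z,y)^2\le C(R+1-\|z\|)$.
\end{lemma}

\begin{proof}
Put $\ell=R+1-\|z\|>1$. We begin with the usual gambler's ruin bound.
Take a unit vector $u$ with $z\cdot u=\|z\|$. The martingale
$Y_t=R+1-S(t)\cdot u$ starts at $\ell$ and is nonnegative up to time
$H_R$. Its steps are bounded by $1$ and have variance $1/d$. For
$s>\ell$, let $T$ be the first time $t$ at which $t=H_R$ or $Y_t\ge s$.
Then $0\le Y_T\le2s$ and $\E_z[Y_T]=\ell$, whence
$\E_z[T]\le d\,\E_z[Y_T^2]\le2ds\ell$. It follows that
\begin{equation}\label{ruin}
\P_z(H_R>s^2)\le\P_z(Y_T\ge s)+\P_z(T>s^2)\le(1+2d)\,\ell/s.
\end{equation}
For $0<s\le\ell$, the resulting bound is trivial.

Let $p_t(y)=\P_z(S(t)=y,\ H_R>t)$, and let $\|\cdot\|_2$ be the norm of
square summable functions on $\Z^d$. By \eqref{heat}, the law of $S(j)$
has norm at most $Cj^{-d/4}\le Cj^{-3/4}$, whatever the starting point.
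For $t\ge1$, the Markov property at time $\lfloor t/2\rfloor$ then gives
$\|p_t\|_2\le Ct^{-3/4}\,\P_z(H_R>t/2)$. Using \eqref{ruin},
\[
\|G_R(z,\cdot)\|_2\le\sum_{t\ge0}\|p_t\|_2
\le1+C\sum_{t\ge1}t^{-3/4}\min\big(1,\ell t^{-1/2}\big)
\le C\sqrt\ell.\qedhere
\]
\end{proof}

\section{The fluctuations of the cluster}\label{sec-results}

We now prove Theorem~\ref{theo-main}.

\subsection{The inner ball}
Consider the stopped process with $R=n$. Fix $z\in\B_n$, and set
\[
g=G_n(z,\cdot),\qquad\lambda=\frac1{2G_0},\qquad\phi=1-\lambda g.
\]
The function $\phi$ takes values in $[1/2,1]$, equals $1$ outside $\B_n$,
and satisfies $Q\phi=\phi$ on $\B_n\setminus\{z\}$. If $z\notin A_n(N)$,
then $U(z)=0$, and by $\PP$a,
\[
Z(\phi)=\prod_{y\in A_n(N)}\phi(y)\ge\prod_{y\in\B_n}(1-\lambda g(y)).
\]
Lemma~\ref{lem-product} and \eqref{exp} give
\[
P\big(z\notin A_n(N)\big)\le
\exp\Big(-\lambda\Big(Ng(0)-\sum_{y\in\B_n}g(y)\Big)
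+\lambda^2\sum_yg(y)^2\Big).
\]
With $\ell=n-\|z\|$, \eqref{mean-in} and Lemma~\ref{lem-square} bound the
exponent by $-\lambda\ell^2/2+C(\ell+1)$. Thus
\[
P\big(z\notin A_n(N)\big)\le Ce^{-\lambda\ell^2/4}.
\]
Define $a>0$ by $\lambda a^2/4=d+2$, and from now on let
$r=n-a\sqrt{\log n}$. Summing over $z\in\B_r$,
\begin{equation}\label{inner}
P\big(\B_r\not\subset A_n(N)\big)\le Cn^{-2}.
\end{equation}
Since $A_n(N)\subset A(N)$, this is the inner bound of
Theorem~\ref{theo-main}.

\subsection{The outer ball}
Consider the stopped process with $R=n+L$, where $L=\log^3n$.

\medskip
\noindent{\bf Step 1: Few steps are made from each site outside $\B_n$.}
Fix $z\in\B_R\setminus\B_n$, and set $g=G_R(z,\cdot)$ and $\phi=1+g$.
Then $\phi\ge1$, $Q\phi=\phi$ on $\B_R\setminus\{z\}$, and
\[
\frac{\phi(z)}{Q\phi(z)}=\frac{1+g(z)}{g(z)}\ge e^{c},
\qquad\text{where }c=\log(1+1/G_0).
\]
Let $K>0$. If $\B_r\subset A_R(N)$ and $U(z)>K$, then
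$Z(\phi)\ge e^{cK}\prod_{y\in\B_r}(1+g(y))$. We use
Lemma~\ref{lem-product} and \eqref{exp}, followed by \eqref{mean-out} and
Lemma~\ref{lem-square}:
\[
\begin{split}
P\big(\B_r\subset A_R(N),\ U(z)>K\big)
&\le\exp\Big(-cK+Ng(0)-\sum_{y\in\B_r}g(y)+\sum_yg(y)^2\Big)\\
&\le\exp\big(-cK+CL\sqrt{\log n}\,\big).
\end{split}
\]
Take $K=\kappa\log^{7/2}n$, with the constant $\kappa\ge1$ so large that
the last bound is at most $e^{-L}$. Define the event
\[
F=\Big\{U(x)\le K\text{ for all }x\notin\B_n\Big\}\cap
\Big\{\sum_xU(x)\le n^{d+4}\Big\}.
\]
By \eqref{inner} and $\PP$b, the inclusion $\B_r\subset A_R(N)$ fails
with probability at most $Cn^{-2}$. A union bound over $z$, and Markov's
inequality with $\PP$c, now give
\begin{equation}\label{good}
P(F^c)\le Cn^{-2}+|\B_R|\,e^{-L}+\frac{N(R+1)^2}{n^{d+4}}\le Cn^{-2}.
\end{equation}

\medskip
\noindent{\bf Step 2: On $F$, the explorers are unlikely to reach
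$\p\B_R$.}
Fix $z\in\p\B_R$, put $u=z/\|z\|$, and set
\[
\phi=1+h,\quad\text{where}\quad
h(x)=n^{-d-4}\exp\Big(\frac{x\cdot u-n}{\sqrt K}\Big).
\]
Pairing opposite neighbors gives $Qh\le\cosh(K^{-1/2})\,h\le(1+1/K)h$.
By Bernoulli's inequality,
\[
Q\phi\le1+(1+1/K)h\le\phi^{1+1/K}.
\]
Suppose that $F$ occurs and that $X_k=z$ for some $k$. Since $\phi\ge1$,
$\PP$a yields
\[
Z(\phi)\ge\phi(z)\prod_{x\in A_R(N)}\phi(x)^{1-U(x)/K}.
\]
Each factor with $x\notin\B_n$ is at least $1$, because $U(x)\le K$. On
$\B_n$ we have $1\le\phi\le\exp(n^{-d-4})$, so the remaining factors have
product at least $\exp(-n^{-d-4}\sum_xU(x))\ge e^{-1}$. The same bound on
$\phi$ gives $\phi(0)^N\le e$. Finally,
$\phi(z)\ge n^{-d-4}e^{L/\sqrt K}$. By Lemma~\ref{lem-product},
\begin{equation}\label{escape}
P\big(F,\ X_k=z\text{ for some }k\big)\le e^2n^{d+4}e^{-L/\sqrt K}
=e^2n^{d+4}\exp\big(-\kappa^{-1/2}\log^{5/4}n\big).
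\end{equation}

\paragraph{Conclusion.}
The right side of \eqref{escape} decays faster than any power of $n$. Sum
it over the $O(n^d)$ sites of $\p\B_R$, and add \eqref{good}. With
probability at least $1-Cn^{-2}$, no $X_k$ lies on $\p\B_R$, and then
$A(N)=A_R(N)\subset\B_{n+L}$ by $\PP$b. This completes the proof of
Theorem~\ref{theo-main}, and hence of Theorem~\ref{theo-AG}.\qed

\end{document}
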